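\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}_1}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\eps}{\varepsilon}

\title{Contractive automorphisms and semitransitivity for separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isomorphic part of Mazur's rotations problem asks whether a separable Banach space is isomorphic to a Hilbert space if its isometry group acts transitively on the unit sphere. We solve, in the negative, the version in which the isometry group is replaced by the monoid of contractive automorphisms. Spaces on whose sphere this monoid acts transitively are called \emph{semitransitive}.

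We show that $L_p[0,1]$, $1<p<\infty$, has semitransitive norms arbitrarily close to its usual norm. A back and forth argument adapted from the theory of MB-homogeneous graphs shows that every superreflexive space is crudely finitely representable in a separable, uniformly convex, semitransitive space. We also construct a separable semitransitive space containing both $c_0$ and $\ell_1$. In the opposite direction, we prove that every uniformly micro-semitransitive space is isomorphic to a Hilbert space.
\end{abstract}

A Banach space $X$ is \emph{transitive} if any unit vector can be carried to any other by a surjective linear isometry. Mazur's rotations problem, recorded in Banach's book \cite{Banach}, asks whether Hilbert spaces are the only separable examples, either isometrically or up to isomorphism; see the survey \cite{CFR}. Separability is essential, since Pe{\l}czy\'nski and Rolewicz \cite{PR} found non-separable transitive $L_p$-spaces. The separable space $L_p[0,1]$, $p\neq2$, only just fails: its unit sphere has two orbits, one of which consists of the functions of full support.

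The isometry group is the group of units of a larger monoid. A \emph{contractive automorphism} of $X$ is an invertible operator of norm at most $1$, and we write $\Aut(X)$ for the monoid of these operators. The space is \emph{semitransitive} if any unit vector can be carried to any other by a member of $\Aut(X)$. This monoid was brought to bear on Mazur's problem by Becerra Guerrero and Rodr\'iguez-Palacios \cite{BRP}, and by Cabello S\'anchez, Dantas, Kadets, Kim, Lee and Mart\'in \cite{CDKKLM}. The latter paper introduced \emph{uniform micro-semitransitivity}, in which nearby unit vectors are related by operators near the identity. It proved that such spaces are uniformly convex and uniformly smooth, and that $L_p(\mu)$ has the property only for $p=2$. F.~Cabello S\'anchez \cite{CS} characterised the semitransitive renormings of Hilbert spaces by means of tangent ellipsoids. He also showed that finite-dimensional $1$-complemented subspaces of separable transitive spaces are uniformly micro-semitransitive. The study was continued, mostly in finite dimensions, by F.~and J.~Cabello S\'anchez \cite{CC}.

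This work leads to two versions of the isomorphic rotations problem. Is every separable semitransitive space isomorphic to a Hilbert space? Is every uniformly micro-semitransitive space isomorphic to a Hilbert space? To the best of our knowledge both were open, and every separable semitransitive Banach space in the literature is isomorphic to a Hilbert space.

Our approach comes from relational structures. A \emph{bimorphism} of a structure is a bijective endomorphism, and $\Aut(X)$ is the bimorphism monoid of the vector space $X$ with the unit ball as a unary relation. Coleman, Evans and Gray \cite{CEG} construct bimorphisms by a back and forth argument whose two steps are different. For graphs \cite[Proposition 3.9]{CEG}, the forward step sends a vertex to a new vertex adjacent to everything used so far. The backward step takes as preimage a new vertex adjacent to nothing used so far. Neither step matches a vertex exactly, so graphs that are far from isomorphic can admit bimorphisms in both directions. We use the same idea to compare the shapes of a unit ball at two of its points. Going forward, we send a direction to one in which the ball is flatter. Going back, we take as preimage a direction in which the ball is more curved.

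We answer the first question negatively and the second positively. Section~\ref{s:crit} reduces semitransitivity to a one-sided comparison of convex functions (Proposition~\ref{crit}). Section~\ref{s:Lp} gives explicit semitransitive norms on $L_p[0,1]$ (Theorem~\ref{Lp}). Section~\ref{s:bf} contains the back and forth construction (Theorem~\ref{main}). It shows that, for separable reflexive spaces, bounded semitransitivity imposes no local isomorphic restriction beyond superreflexivity (Corollary~\ref{local}). Section~\ref{s:nonrefl} shows that a separable semitransitive space need not even be reflexive (Theorem~\ref{nonrefl}). Section~\ref{s:micro} treats uniform micro-semitransitivity (Theorem~\ref{micro}). Mazur's problem for the isometry group is not settled here.

All spaces are real, and $B_X$ and $S_X$ denote the closed unit ball and the unit sphere. For background see \cite{DGZ,LT}. We write $A\lesssim B$ if $A\le CB$ with a constant $C$ depending only on the parameters named in the relevant section, and $A\approx B$ if $A\lesssim B\lesssim A$. The \emph{Bregman divergence} of a G\^ateaux differentiable convex function $\varphi$ at $z$ is
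\[
D^\varphi_z(h)=\varphi(z+h)-\varphi(z)-\varphi'(z)h .
\]
It is a non-negative convex function of $h$ that vanishes at $0$.

\section{Semitransitivity and defining functions}\label{s:crit}

\begin{definition}
A Banach space $X$ is
\begin{itemize}
\item \emph{semitransitive} if for all $x,y\in S_X$ there is $T\in\Aut(X)$ with $Tx=y$;
\item \emph{boundedly semitransitive} if, moreover, $T$ can be chosen with $\|T^{-1}\|$ bounded independently of $x$ and $y$;
\item \emph{uniformly micro-semitransitive} if for every $\kappa>0$ there is $\delta>0$ such that, whenever $x,y\in S_X$ and $\|x-y\|\le\delta$, some $T\in\Aut(X)$ satisfies $Tx=y$ and $\|I-T\|\le\kappa$.
\end{itemize}
\end{definition}

The next observation is a routine adaptation of an argument for almost transitive norms going back to Finet \cite{Finet}. We claim no novelty for it.

\begin{proposition}\label{uc}
A reflexive, boundedly semitransitive space $X$ is uniformly convex.
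\end{proposition}

\begin{proof}
By reflexivity, some $x_0\in S_X$ is strongly exposed by some $f\in S_{X^*}$. Let $u,v\in B_X$ with $\|u+v\|\ge2-\eta>0$. Take $T\in\Aut(X)$ sending $(u+v)/\|u+v\|$ to $x_0$, with $\|T^{-1}\|\le K$. Then $f(Tu)+f(Tv)\ge2-\eta$, so $Tu$ and $Tv$ lie in the slice $\{z\in B_X:f(z)\ge1-\eta\}$. Hence $\|u-v\|$ is at most $K$ times the diameter of this slice, which tends to $0$ with $\eta$.
\end{proof}

\subsection{A criterion for semitransitivity}

A \emph{defining function} for $X$ is an even, convex, continuous, G\^ateaux differentiable function $\Phi:X\to[0,\infty)$ with $\Phi(0)=0$ and $B_X=\{\Phi\le1\}$. We write $D_x$ for $D_x^\Phi$. Note that $\Phi=1$ on $S_X$, and that $\Phi(z)\ge\|z\|$ when $\|z\|\ge1$. For $x\in S_X$, convexity gives $\Phi'(x)x\ge1$, and
\[
x^*=\Phi'(x)/\Phi'(x)x
\]
satisfies $\|x^*\|=x^*(x)=1$.

\begin{proposition}\label{crit}
Let $\Phi$ be a defining function for $X$, let $x,y\in S_X$ and let $K\ge1$. Suppose that $\Phi$ is $K$-Lipschitz on the ball of radius $2/K$ about $x$. Suppose also that there are an invertible operator $V$ on $X$ and a vector $e\in X$ such that:
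\begin{enumerate}[(1)]
\item $\|V\|,\|V^{-1}\|,\|e\|\le K$ and $|x^*(e)|,|y^*(Ve)|\ge1/K$;
\item $D_y(Vh)+y^*(Vh)^2\le KD_x(h)$ whenever $\|h\|\le1/K$;
\item $D_y(tVe)\le Kt^2$ whenever $|t|\le1/K$.
\end{enumerate}
Then there is $T\in\Aut(X)$ with $Tx=y$ and $\|T^{-1}\|\le33K^{11}$.
\end{proposition}

\begin{proof}
For $h\in\ker x^*$ put $t(h)=y^*(Vh)/y^*(Ve)$ and $Rh=Vh-t(h)Ve$. Then $R$ is an isomorphism of $\ker x^*$ onto $\ker y^*$, with inverse
\[
k\longmapsto V^{-1}k-\frac{x^*(V^{-1}k)}{x^*(e)}\,e .
\]
By (1), $\|R\|\le2K^4$ and $\|R^{-1}\|\le2K^3$.

Put $\rho_x(h)=\|x+h\|-1$ on $\ker x^*$, and define $\rho_y$ on $\ker y^*$ in the same way. These functions are convex, non-negative and zero at $0$. Let $h\in\ker x^*$ with $\|h\|\le K^{-3}$. Then $|t(h)|\le1/K$, so convexity, (2) and (3) give
\[
D_y(Rh/2)\le\tfrac12D_y(Vh)+\tfrac12K^3y^*(Vh)^2\le K^4D_x(h).
\]
Now $\rho_y(Rh/2)\le\Phi(y+Rh/2)-1=D_y(Rh/2)$. The Lipschitz hypothesis gives
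\[
D_x(h)=\Phi(x+h)-\Phi\Big(\frac{x+h}{\|x+h\|}\Big)\le K\rho_x(h).
\]
Therefore $\rho_y(Rh/2)\le K^5\rho_x(h)$.

Set $\eps=K^{-8}/8$, so that $\eps\|R\|\le1/2$. If $h\in\ker x^*$ and $\|h\|\le4$, put $h'=K^{-3}h/4$. By convexity,
\[
\rho_y(\eps Rh)\le K^{-5}\rho_y(Rh'/2)\le\rho_x(h')\le\rho_x(h).
\]
If $\|h\|\ge4$, then $\|y+\eps Rh\|\le1+\|h\|/2\le\|h\|-1\le\|x+h\|$. Thus $\|y+\eps Rh\|\le\|x+h\|$ for all $h\in\ker x^*$. It follows that
\[
T(ax+h)=ay+\eps Rh\qquad(a\in\mathbb R,\ h\in\ker x^*)
\]
defines a contraction with $Tx=y$. It is invertible, and $\|T^{-1}\|\le1+2\|R^{-1}\|/\eps\le33K^{11}$.
\end{proof}

\begin{remark}
Shrinking the tangent hyperplane is in the spirit of the tangent ellipsoid criterion of \cite{CS}. Here the two divergences are compared with each other, and neither has to be comparable with a quadratic form.
\end{remark}

\subsection{Orlicz norms}

Fix $1<P\le2\le Q<\infty$. Implied constants in this subsection depend only on $P$ and $Q$, unless stated otherwise.

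\begin{definition}
A function $\Theta:\mathbb R\to\mathbb R$ is \emph{$(P,Q)$-regular} if $\Theta(t)=\int_0^{|t|}(|t|-s)w(s)\,ds$, where $w:(0,\infty)\to(0,\infty)$ is continuous and
\[
\lambda^{P-2}w(t)\le w(\lambda t)\le\lambda^{Q-2}w(t)\qquad(\lambda\ge1,\ t>0).
\]
\end{definition}

Integrating, we obtain, for $\lambda\ge1$ and $t>0$,
\begin{equation}\label{growth}
\lambda^P\Theta(t)\le\Theta(\lambda t)\le\lambda^Q\Theta(t),\qquad\Theta(t)\approx t\Theta'(t)\approx t^2w(t).
\end{equation}

\begin{lemma}\label{scalar}
If $\Theta$ is $(P,Q)$-regular and $s\ne0$, then $D^\Theta_a(s)\approx s^2w(|a|+|s|)$.
\end{lemma}

\begin{proof}
We have $D_a^\Theta(s)=s^2\int_0^1(1-u)w(|a+us|)\,du$. With $m=|a|+|s|$, the ratio $w(|a+us|)/w(m)$ lies between $(|a+us|/m)^{Q-2}$ and $(|a+us|/m)^{P-2}$. For each $r>1$, the integral $\int_0^1(1-u)|a'+us'|^{r-2}du$ is a positive continuous function on the compact set $|a'|+|s'|=1$. The result follows.
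\end{proof}

Let $W$ be a smooth Banach space, and write $z^*$ for the norming functional of $z\in W\smallsetminus\{0\}$. The function $\theta(z)=\Theta(\|z\|)$ is convex, with $\theta'(z)=\Theta'(\|z\|)z^*$ and $\theta'(0)=0$. For a measure $\mu$, the Orlicz space $L_\Theta(\mu;W)$ consists of the strongly measurable $W$-valued functions $x$ with
\[
\Phi(x)=\int\theta(x)\,d\mu<\infty .
\]
We give it the Luxemburg norm, whose unit ball is $\{\Phi\le1\}$. By \eqref{growth}, $\Phi\le r^Q$ on the ball of radius $r\ge1$, so $\Phi$ is Lipschitz on bounded sets. By dominated convergence it is a defining function, and $D_x(h)=\int D^\theta_{x(\omega)}(h(\omega))\,d\mu(\omega)$.

\begin{corollary}\label{orlicz}
Let $X$ be a closed subspace of $L_\Theta(\mu;W)$. Suppose there is $K_0$ such that, for all $x,y\in S_X$, some invertible operator $V$ on $X$ satisfies
\[
\|V\|,\|V^{-1}\|\le K_0,\qquad D_y(Vh)\le K_0D_x(h)\quad(h\in X).
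\]
Then $X$ is boundedly semitransitive.
\end{corollary}

\begin{proof}
We first record two estimates for $x\in S_X$. Since $D^\theta_z(tz)=D^\Theta_{\|z\|}(t\|z\|)$, Lemma~\ref{scalar} gives
\begin{equation}\label{radial}
D_x(tx)\lesssim t^2\qquad(|t|\le2).
\end{equation}
Next let $z,k\in W$ with $z\neq0$, and put $a=\|z\|$, $s=z^*(k)$ and $m=a+|s|$. Since $\|z+k\|\ge|a+s|$, we have $D_z^\theta(k)\ge D^\Theta_a(s)\approx s^2w(m)$. Hence
\[
|\theta'(z)k|\le\Theta'(m)|s|\lesssim D^\theta_z(k)^{1/2}\,\Theta(\|z\|+\|k\|)^{1/2}.
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{normal}
x^*(h)^2\le(\Phi'(x)h)^2\lesssim D_x(h)\qquad(\|h\|\le1).
\end{equation}

Let $x,y,V$ be as in the statement. Put $e=x$ if $|y^*(Vx)|\ge1/2$. Failing that, put $e=V^{-1}y$ if $|x^*(V^{-1}y)|\ge1/2$, and $e=x+V^{-1}y$ otherwise. In each case $|x^*(e)|,|y^*(Ve)|\ge1/2$.

We have $D_y(tVx)\le K_0D_x(tx)$ and $D_y(t(Vx+y))\le\frac12D_y(2tVx)+\frac12D_y(2ty)$. So \eqref{radial}, applied at $x$ and at $y$, gives condition (3) of Proposition~\ref{crit}. Condition (2) follows from \eqref{normal} at $y$. The resulting $K$ depends only on $P$, $Q$ and $K_0$.
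\end{proof}

\section{Semitransitive norms on $L_p$}\label{s:Lp}

Our first examples remove the distinction between the two orbits of $L_p[0,1]$. We alter the function $|t|^p$ near $0$, so that the divergence at every point looks like the divergence of $L_p$ at a function of full support. Implied constants in this section depend only on $p$.

\begin{theorem}\label{Lp}
Let $1<p<\infty$, and for $\beta>0$ put
\[
\Theta_\beta(t)=(\beta+|t|)^p-\beta^p-p\beta^{p-1}|t|.
\]
For all sufficiently small $\beta$, the Luxemburg norm of $\Theta_\beta$ is an equivalent, boundedly semitransitive norm on $L_p[0,1]$. As $\beta\to0$ it converges to $\|\cdot\|_p$ uniformly on bounded sets. In particular, a separable semitransitive Banach space need not be isomorphic to a Hilbert space.
\end{theorem}

\begin{proof}
The function $\Theta_\beta$ is $(\min(p,2),\max(p,2))$-regular, with $w(t)=p(p-1)(\beta+t)^{p-2}$. It is equivalent to $|t|^p$ at infinity, so its Orlicz space on $[0,1]$ is $L_p$. If $\|f\|_p=1$, then
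\[
1-\beta^p-p\beta^{p-1}\le\Phi(f)\le(1+\beta)^p .
\]
With \eqref{growth}, this proves the convergence of the norms. Fix $\beta\le1$ so small that the two norms differ by a factor of at most $2$.

Let $x$ be a unit vector for the new norm. Then $\frac12\le\|\beta+|x|\|_p\le3$. Put $u_x=(\beta+|x|)/\|\beta+|x|\|_p$. By Lemma~\ref{scalar},
\[
D_x(h)\approx\int_0^1h^2(\beta+|x|+|h|)^{p-2}\approx\int_0^1h^2(u_x+|h|)^{p-2}.
\]
We now make the classical change of density. Since $u_x>0$, the map $\tau(t)=\int_0^tu_x^p$ is a homeomorphism of $[0,1]$, and both $\tau$ and $\tau^{-1}$ are absolutely continuous. Hence $U_xf=u_x\cdot(f\circ\tau)$ defines a surjective isometry of $(L_p,\|\cdot\|_p)$. Moreover,
\[
D_x(U_xf)\approx\int_0^1(f\circ\tau)^2(1+|f\circ\tau|)^{p-2}u_x^p=\int_0^1f^2(1+|f|)^{p-2}.
\]
The right hand side does not depend on $x$. So for unit vectors $x,y$, the operator $V=U_yU_x^{-1}$ satisfies $D_y(Vh)\approx D_x(h)$. It also has $\|V\|,\|V^{-1}\|\le4$ in the new norm. Apply Corollary~\ref{orlicz}.
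\end{proof}

\section{Construction of semitransitive spaces by back and forth}\label{s:bf}

In $L_p$ all the divergences could be matched in both directions. A general superreflexive space offers no such symmetry, and here we use the fact that Corollary~\ref{orlicz} asks for only one inequality. The space will be a sum of finite-dimensional blocks, each repeated infinitely often. Repetition of this kind is familiar from Rosenthal's spaces $X_p$ \cite{Ros}.

Let $Y\ne\{0\}$ be superreflexive. By Pisier's theorem \cite{Pisier} and Asplund averaging (see \cite[Chapter IV]{DGZ}), we may renorm $Y$ so that its moduli of smoothness and convexity are both of power type. The moduli of $W=L_2([0,1];Y)$ are equivalent to those of $Y$ \cite[Theorem 1.e.9]{LT}. Weakening the exponents if necessary, we obtain $1<p<2<q<\infty$ and $A\geq1$ with
\[
\rho_W(t)\le At^p\quad(t>0),\qquad\delta_W(t)\ge t^q/A\quad(0<t\le2).
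\]
Fix $1<P<p$ and $Q>q$. Let $\Theta$ be the $(P,Q)$-regular function with $w(t)=\min(t^{P-2},t^{Q-2})$, so that $\Theta(t)\approx\min(t^P,t^Q)$ for $t>0$. Put $\gamma=\min(1-P/p,\,Q/q-1)$, and choose $\alpha>0$ with
\[
\alpha Q<\gamma,\qquad\tfrac1q\le\tfrac{1-\alpha}2,\qquad\tfrac{1+\alpha}2\le\tfrac1p .
\]
Implied constants in this section depend only on $A,p,q,P,Q,\alpha$.

\begin{lemma}\label{vector}
Let $z,h\in W$ with $h\neq0$, and put $m=\|z\|+\|h\|$. Then
\[
\Theta(m)(\|h\|/m)^q\lesssim D^\theta_z(h)\lesssim\Theta(m)(\|h\|/m)^p .
\]
For a Euclidean norm, both bounds hold with exponent $2$. For a norm on a finite-dimensional space that is $C^2$ away from $0$, the upper bound holds with exponent $2$ and a constant depending on the norm.
\end{lemma}

\begin{proof}
We may assume $z\ne0$. Put $a=\|z\|$, $b=\|z+h\|$ and $g=b-a-z^*(h)\ge0$. Then
\[
D_z^\theta(h)=D_a^\Theta(b-a)+\Theta'(a)g .
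\]
The function $s\mapsto s^2w(a+s)$ increases on $(0,\infty)$. By Lemma~\ref{scalar}, the first term is therefore $\lesssim\Theta(m)(\|h\|/m)^2$, and the reverse inequality holds if $|b-a|\ge\|h\|/4$. We have $g\le2a\rho_W(\|h\|/a)$ and $g\le2\|h\|$. Using the first bound when $\|h\|\le a$ and the second otherwise gives $g\lesssim m(\|h\|/m)^p$. Since $\Theta'(a)\lesssim\Theta(m)/m$, the upper bound follows.

It remains to prove the lower bound when $|b-a|<\|h\|/4$. Then $a\ge3\|h\|/8$ and $b\ge a/3$, so $a\approx b\approx m$. The unit vectors $u=z/a$ and $v=(z+h)/b$ satisfy $a\|u-v\|=\|(b-a)v-h\|\ge3\|h\|/4$. Hence
\[
g=b(1-z^*(v))\ge2b\,\delta_W(\|u-v\|)\gtrsim m(\|h\|/m)^q,
\]
as required. The last two assertions have the same proof: Euclidean norms have quadratic moduli, and a $C^2$ norm in finite dimensions has a quadratic modulus of smoothness.
\end{proof}

\subsection{Scales and their potentials}

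For a non-zero finite-dimensional space $F$, let $\mathcal N(F)$ be the set of norms on $F$ that are $C^2$ away from $0$ and make $F$ isometric to a subspace of $W$. Since $W\oplus_2W$ is isometric to $W$, this set is closed under forming $(sN^2+tN'^2)^{1/2}$ for $s,t\ge0$ not both zero. It contains all Euclidean norms.

If $F\subseteq Y$, then $\mathcal N(F)$ contains a norm within a factor $2$ of the norm of $Y$. Indeed, take $N(h)^2=\int\|Bh\|^2\chi(B)\,dB$, where $\chi$ is a smooth probability density on the operators on $F$, supported near the identity. A change of variables shows that $N(Ch)^2$ is a smooth function of $C\in GL(F)$, so $N$ is smooth away from $0$.

\begin{definition}
A \emph{scale} on $F$ is a sequence $(N_k)_{k\ge0}$ in $\mathcal N(F)$ such that:
\begin{enumerate}[(S1)]
\item $2^{1/q}N_k\le N_{k+1}\le2^{1/p}N_k$;
\item $N_{k+1}(u)/N_k(u)\le2^\alpha N_{k+1}(v)/N_k(v)$ for all non-zero $u,v\in F$;
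\item there are $k_0$ and a Euclidean norm $|\cdot|$ with $N_k=2^{k/2}|\cdot|$ for all $k\ge k_0$.
\end{enumerate}
Its \emph{potential} is $\psi(h)=\sum_{k\ge0}2^{-k}\Theta(N_k(h))$. The \emph{level} $\lev(h)$ of $h\ne0$ is the least $k$ with $N_k(h)\ge1$.
\end{definition}

Let $j=\lev(h)$. By (S1), $N_k(h)<2^{-(j-1-k)/q}$ for $k<j$, and $N_k(h)\le2^{(k-j)/p}N_j(h)$ for $k\ge j$. Therefore
\begin{equation}\label{decay}
2^{-k}\Theta(N_k(h))\lesssim2^{-\gamma|k-j|}\,2^{-j}N_j(h)^P,\qquad\psi(h)\approx2^{-j}N_j(h)^P .
\end{equation}
If $j\ge1$ or $\psi(h)\le1$, then $N_j(h)\approx1$ and $\psi(h)\approx2^{-j}$.

\begin{lemma}\label{shape}
Let $\psi$ be the potential of a scale $(N_k)$. Let $z,h\ne0$ with $\psi(z)\le1$, and put $j=\lev(z)$ and $t=N_j(h)$.
\begin{enumerate}[(1)]
\item If $t\ge1$, then $D_z^\psi(h)\approx\psi(h)$.
\item If $t<1$, then $2^{-j}t^q\lesssim D^\psi_z(h)\lesssim2^{-j}t^p$.
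\item There is $L>0$, depending on the scale and on $z$, such that $t^2/L\le D^\psi_z(h)\le Lt^2$ whenever $t<1$.
\item There is a neighbourhood $U_\psi$ of $0$ such that $D^\psi_{z'}\approx\psi$ on all of $F$, for every $z'\in U_\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D_z^\psi(h)=\sum_kd_k$, where $d_k$ is the divergence of $2^{-k}\Theta\circ N_k$. Put $m_k=N_k(z)+N_k(h)$. We estimate each $d_k$ by Lemma~\ref{vector}.

(1) Let $i=\lev(h)\le j$. Then $N_i(z)\lesssim1\le N_i(h)$, so $d_i\gtrsim2^{-i}N_i(h)^P\approx\psi(h)$. Conversely,
\[
D_z^\psi(h)\le\psi(z+h)+\psi(z-h)\lesssim\psi(z)+\psi(h)\lesssim\psi(h),
\]
because $\psi(z)\approx2^{-j}\le2^{-i}$.

(2) Here $m_j\approx1$, so $d_j\gtrsim2^{-j}t^q$. By (S2), the ratio $r_k=N_k(h)/N_k(z)$ is at most $2^{\alpha|k-j|}t$. Using \eqref{growth} and then \eqref{decay} for $z$, we get
\[
d_k\lesssim2^{-k}\Theta(N_k(z))(1+r_k)^{Q-p}r_k^p\lesssim2^{(\alpha Q-\gamma)|k-j|}2^{-j}t^p .
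\]
Since $\alpha Q<\gamma$, summing over $k$ gives the upper bound.

(3) For $k\ge k_0$ we have $d_k\approx|h|^2w(m_k)$, where $m_k=2^{k/2}(|z|+|h|)$. Since $P<2<Q$, these terms have sum $\lesssim|h|^2$. For $k<k_0$ we have $d_k\le C|h|^2w(m_k)$, where $C$ depends on the scale. As $w\le1$, the upper bound follows. For the lower bound, use $d_{k_0}$ and note that $m_{k_0}$ stays in a compact subset of $(0,\infty)$ while $t<1$.

(4) The case $z'=0$ is trivial. Let $z'=z$ be so small that $j>k_0$. By (1) we may assume $t<1$. Then $\lev(h)>k_0$, so $\psi(h)\approx2^{-\lev(h)}\approx|h|^2$. Also $d_j\approx|h|^2$, and $\sum_{k\ge k_0}d_k\lesssim|h|^2$ as in (3). For $k<k_0$ we have $m_k\lesssim2^{-(j-k)/q}$. Since $w(0+)=0$, it follows that $\sum_{k<k_0}d_k\le|h|^2$ once $j$ is large enough, that is, once $z$ is close enough to $0$.
\end{proof}

\subsection{The two extension steps}

For each $N\in\mathcal N(F)$, fix a sequence $M_0=N,M_1,M_2,\ldots$ in $\mathcal N(F)$ that is eventually equal to a single Euclidean norm and satisfies $2^{-\alpha/2}\le M_{i+1}/M_i\le2^{\alpha/2}$. Such a sequence is obtained by subdividing the path $((1-u)N^2+u|\cdot|^2)^{1/2}$, $0\le u\le1$, finely enough.

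Suppose that $N_0,\ldots,N_j\in\mathcal N(F)$ satisfy (S1) and (S2). Let $r\in\{p,2,q\}$, let $\ell\ge0$ be an integer, and let $(M_i)$ be the sequence fixed for $N_j$. The \emph{$(r,\ell)$-continuation} of $N_0,\ldots,N_j$ is the sequence $(N'_k)$ given by
\[
N'_k=N_k\ \ (k\le j),\qquad N'_{j+i}=2^{i/r}N_j\ \ (0\le i\le\ell),\qquad N'_{j+\ell+i}=2^{\ell/r+i/2}M_i\ \ (i\ge0).
\]
By the choice of $\alpha$, this is a scale. Let $\psi'$ be its potential, and put $t=N_j(h)$. If $2^{-\ell/r}\le t<1$, the level of $h$ in this scale is $j+\lceil r\log_2(1/t)\rceil$. If $0<t<2^{-\ell/r}$, the level is $j+\ell+i$ for some $i\ge1$ with $2^{\ell/r+i/2}M_i(h)\approx1$. So \eqref{decay} gives
\begin{equation}\label{cont}
\psi'(h)\approx
\begin{cases}
2^{-j}t^r&\text{if }2^{-\ell/r}\le t<1,\\
2^{-j}2^{\ell(2/r-1)}M_i(h)^2&\text{if }0<t<2^{-\ell/r}.
\end{cases}
\end{equation}

The next lemma supplies a flatter block and a more curved block. They play the roles of the two kinds of new vertex in \cite[Proposition 3.9]{CEG}.

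\begin{lemma}\label{extend}
Let $\psi$ be the potential of a scale $(N_k)$, and let $\psi(z)\le1$. There are potentials $\psi^-$ and $\psi^+$, each belonging to $(N_k)$ or to a continuation of an initial segment of it, such that for all $h\in F$
\begin{gather}
\psi^-(h)\lesssim D_z^\psi(h)\lesssim\psi^+(h),\label{sandwich}\\
\psi^\pm(h)\lesssim\psi(h)+\psi(z),\qquad\psi(h)\lesssim\psi^\pm(h)+\psi(z).\label{close}
\end{gather}
\end{lemma}

\begin{proof}
If $z=0$, take $\psi^\pm=\psi$. Otherwise let $j=\lev(z)$. Let $\psi^-$ and $\psi^+$ be the potentials of the $(q,\ell)$- and $(p,\ell)$-continuations of $N_0,\ldots,N_j$, where $\ell$ is chosen below. Let $h\neq0$ and $t=N_j(h)$.

If $t\ge1$, then $h$ has the same level in all three scales, and that level is at most $j$. So $\psi^\pm(h)\approx\psi(h)\approx D^\psi_z(h)$, by \eqref{decay} and Lemma~\ref{shape}(1). If $t<1$, then all three levels exceed $j$, so $\psi(h)$ and $\psi^\pm(h)$ are $\lesssim2^{-j}\approx\psi(z)$. This proves \eqref{close}, and it proves \eqref{sandwich} for $t\ge1$.

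Let $t<1$. In the first case of \eqref{cont}, the required half of \eqref{sandwich} is Lemma~\ref{shape}(2). For the second case, choose $c\ge1$ with $N_j/c\le M_i\le cN_j$ for all $i$. This $c$ does not depend on $\ell$. Let $L$ be as in Lemma~\ref{shape}(3). Since $p<2<q$, we may take $\ell$ so large that
\[
2^{-j}2^{\ell(2/q-1)}c^2\le1/L\qquad\text{and}\qquad2^{-j}2^{\ell(2/p-1)}c^{-2}\ge L .
\]
Then \eqref{sandwich} holds in the second case too.
\end{proof}

\begin{theorem}\label{main}
Let $Y$ be a superreflexive Banach space and let $(F_n)_{n\geq 1}$ be a sequence of non-zero finite-dimensional subspaces of $Y$. There is a separable, uniformly convex, boundedly semitransitive Banach space containing a complemented subspace isomorphic to $(\bigoplus_nF_n)_{\ell_2}$.
\end{theorem}

\begin{proof}
For each $n$, choose $N^{(n)}\in\mathcal N(F_n)$ within a factor $2$ of the norm of $Y$. Let $\psi^{(n)}$ be the potential of the $(2,n)$-continuation of the one-term list $N^{(n)}$. Close this family of scales under taking continuations of initial segments; the result is still countable. List its members as a family indexed by a countable set $I$, with each member occurring infinitely often. Write $E_i$ for the space and $\psi_i$ for the potential with index $i$. Let
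\[
X=\Big\{x\in\prod_{i\in I}E_i:\ \Phi(x)=\sum_i\psi_i(x_i)<\infty\Big\},
\]
with the Luxemburg norm. Every norm in every scale embeds isometrically in $W$. Hence $X$ is a closed subspace of $L_\Theta(\mu;W)$, where $\mu$ gives mass $2^{-k}$ to the point $(i,k)$ of $I\times\{0,1,\ldots\}$.

\smallskip
\noindent\emph{Semitransitivity.} Let $x,y\in S_X$. Call a pair $(i,i')$ \emph{good} if $E_i=E_{i'}$ and, for all $h\in E_i$,
\[
D^{\psi_{i'}}_{y_{i'}}(h)\lesssim D^{\psi_i}_{x_i}(h),\qquad
\psi_{i'}(h)\lesssim\psi_i(h)+c_{ii'},\qquad
\psi_i(h)\lesssim\psi_{i'}(h)+c_{ii'},
\]
where $c_{ii'}=\psi_i(x_i)+\psi_{i'}(y_{i'})$ and the constants are those supplied by Lemmas~\ref{shape} and \ref{extend}. We build a bijection $\pi:I\to I$ consisting of good pairs. Enumerate $I$, and suppose that $\pi$ has been defined on a finite set.

At an even stage, let $i$ be the first index outside the domain. Apply Lemma~\ref{extend} to $\psi_i$ and $x_i$ to obtain $\psi^-$. Infinitely many indices $i'$ carry $\psi^-$. Since $\Phi(y)=1$, all but finitely many of them have $y_{i'}\in U_{\psi^-}$. Let $\pi(i)$ be such an index outside the current range. Then $D^{\psi^-}_{y_{\pi(i)}}\approx\psi^-\lesssim D^{\psi_i}_{x_i}$, and together with \eqref{close} this shows that the pair is good.

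At an odd stage, let $i'$ be the first index outside the range. Apply Lemma~\ref{extend} to $\psi_{i'}$ and $y_{i'}$ to obtain $\psi^+$. Choose an index $i$ outside the current domain that carries $\psi^+$ and has $x_i\in U_{\psi^+}$, and put $\pi(i)=i'$. Then $D^{\psi_{i'}}_{y_{i'}}\lesssim\psi^+\approx D^{\psi^+}_{x_i}$, so this pair is also good.

Define $V$ by $(Vh)_{\pi(i)}=h_i$. Since $\sum_ic_{i\pi(i)}=2$, summation gives
\[
D_y(Vh)\lesssim D_x(h),\qquad\Phi(Vh)\lesssim\Phi(h)+2,\qquad\Phi(h)\lesssim\Phi(Vh)+2 .
\]
The last two inequalities show that $V$ is an invertible operator on $X$ with $\|V\|,\|V^{-1}\|\lesssim1$. By Corollary~\ref{orlicz}, $X$ is boundedly semitransitive.

\smallskip
\noindent\emph{Separability and uniform convexity.} By \eqref{growth}, the $E_i$ form a finite-dimensional decomposition of $X$, and all coordinate projections are contractive. This decomposition is boundedly complete, by the definition of $X$. It is shrinking, because a sum of $n$ disjointly supported unit vectors has norm at most $n^{1/P}$. So $X$ is separable and reflexive, and Proposition~\ref{uc} shows that it is uniformly convex.

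\smallskip
\noindent\emph{The complemented subspace.} By \eqref{decay} and \eqref{cont}, $\psi^{(n)}(h)\approx N^{(n)}(h)^2$ when $2^{-n/2}\le N^{(n)}(h)\lesssim1$. Both quantities are $\lesssim2^{-n}$ when $N^{(n)}(h)<2^{-n/2}$. Hence $\sum_n\psi^{(n)}(h_n)\le1$ implies $\sum_nN^{(n)}(h_n)^2\lesssim1$, and the same holds with the two sums exchanged. Choose a different index carrying $\psi^{(n)}$ for each $n$. These coordinates span a $1$-complemented subspace isomorphic to $(\bigoplus_nF_n)_{\ell_2}$.
\end{proof}

Recall that $Y$ is \emph{crudely finitely representable} in $X$ if, for some $\lambda$, every finite-dimensional subspace of $Y$ is $\lambda$-isomorphic to a subspace of $X$.

\begin{corollary}\label{local}
A Banach space is crudely finitely representable in a separable, reflexive, boundedly semitransitive space if and only if it is superreflexive.
\end{corollary}

\begin{proof}
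If $Y$ is superreflexive, apply Theorem~\ref{main} to a sequence $(F_n)$ that is dense, for the Banach--Mazur distance, among the finite-dimensional subspaces of $Y$. The converse follows from Proposition~\ref{uc}, since superreflexivity passes to crudely finitely representable spaces.
\end{proof}

\section{A non-reflexive example}\label{s:nonrefl}

We now take the two kinds of direction to their extremes. At every point of the next sphere, the norm is close to an $\ell_1$-sum in some directions and close to an $\ell_\infty$-sum in others.

For $n\ge1$, let $H_n(t)=nt^2/2$ for $|t|\le1/n$, and $H_n(t)=|t|-1/(2n)$ otherwise. This is an even convex $C^1$ function, and
\[
\tfrac12\min(nt^2,|t|)\le H_n(t)\le\min(nt^2,|t|),\qquad H_n(\lambda t)\le\lambda^2H_n(t)\quad(\lambda\ge1).
\]
In particular $H_n(s+t)\le2H_n(s)+2H_n(t)$. Let $E$ be the space of real arrays $u=(u_{n,i})_{n,i\ge1}$ with
\[
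\sigma(u)=\sum_{n,i}H_n(u_{n,i})<\infty,
\]
under the Luxemburg norm. The unit vectors form an unconditional basis of $E$, and those indexed by $(2^k,1)$, $k\geq1$, span a copy of $\ell_1$. The function $\sigma$ is convex and continuous. By dominated convergence it is G\^ateaux differentiable, with derivative computed term by term.

\begin{lemma}\label{huber}
Let $z,h\in E$ and $s,t\in\mathbb R$.
\begin{enumerate}[(1)]
\item $D_z^\sigma(h)\le4\sigma(h)$.
\item If $\sigma(h)\le1$, then $(\sigma'(z)h)^2\le(2\sigma(z)+2)^2\sigma(h)$.
\item If $|s|\le1/(2n)$, then $D^{H_n}_s(t)\ge H_n(t)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The derivative $H_n'$ is $n$-Lipschitz and bounded by $1$. So $D_s^{H_n}(t)\le\min(nt^2/2,2|t|)\le4H_n(t)$.

(2) By convexity, $|\sigma'(z)k|\le\max_\pm\sigma(z\pm k)\le2\sigma(z)+2\sigma(k)$. For $h\neq0$, take $k=\sigma(h)^{-1/2}h$, which has $\sigma(k)\le1$.

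(3) We have $H_n''=n$ on the open interval of radius $1/(2n)$ about $s$. Hence $D_s^{H_n}(t)\ge H_n(2t)/4\ge H_n(t)/2$.
\end{proof}

\begin{theorem}\label{nonrefl}
The space $X=(\bigoplus_{m\ge0}E)_{c_0}$ has an equivalent semitransitive norm. Hence there is a separable semitransitive Banach space containing isomorphic copies of both $c_0$ and $\ell_1$.
\end{theorem}

\begin{proof}
Write $x=(x_m)_{m\ge0}=(x_{m,n,i})$. Give the index $(m,n,i)$ the weight $\omega_{m,n,i}=2^{-m-n-i}$, and put $G(s)=\max(s-1,0)^2$. Define
\[
\Omega(x)=\sum_{m,n,i}\omega_{m,n,i}\,x_{m,n,i}^2,\qquad
\Phi(x)=\sigma(x_0)+\sum_{m\ge1}G(\sigma(x_m))+\Omega(x).
\]
Near any given point, only finitely many of the terms $G(\sigma(x_m))$ are non-zero. So $\Phi$ is even, convex, continuous and G\^ateaux differentiable. The set $\{\Phi\le1\}$ is a bounded neighbourhood of $0$, and we take it as the new unit ball. Fix unit vectors $x$ and $y$. In this proof, implied constants may depend on them.

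\smallskip
\noindent\emph{An upper bound at $y$.} Choose $a\ge0$ with $\sigma(y_m)\le1/4$ for all $m>a$, and put
\[
\Psi(k)=\sum_{m\le a}\sigma(k_m)+\sum_{m>a}\sum_{n,i}\omega_{m,n,i}\,k_{m,n,i}^2 .
\]
Let $k$ be so small that $\sigma(k_m)\le1/4$ for all $m$. If $m>a$, then $\sigma(y_m+k_m)\le1$, so the term $G(\sigma(x_m))$ contributes nothing to $D_y(k)$ or to $\Phi'(y)k$. If $1\le m\le a$, its contribution to $D_y(k)$ is at most
\[
G'(\sigma(y_m))\,D^\sigma_{y_m}(k_m)+\big(\sigma'(y_m)k_m+D^\sigma_{y_m}(k_m)\big)^2 ,
\]
which is $\lesssim\sigma(k_m)$ by Lemma~\ref{huber}. The same lemma bounds $D^\sigma_{y_0}(k_0)$, and bounds $(\sigma'(y_m)k_m)^2$ for $m\le a$. Finally, $D_y^\Omega(k)=\Omega(k)$ and $(\Omega'(y)k)^2\le4\Omega(y)\Omega(k)$. Here $\Omega(k)\lesssim\Psi(k)$, because $t^2\le2H_n(t)$ for $|t|\le1$. Therefore
\begin{equation}\label{upper}
D_y(k)+y^*(k)^2\lesssim\Psi(k)\qquad\text{for all sufficiently small }k.
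\end{equation}

\smallskip
\noindent\emph{A lower bound at $x$.} Call an index $(0,n,i)$ \emph{quiet} if $|x_{0,n,i}|\le1/(2n)$. For each $n$, all but finitely many of the indices $(0,n,i)$ are quiet, since $\sigma(x_0)<\infty$. By Lemma~\ref{huber}(3),
\begin{equation}\label{lower}
D_x(h)\ge\tfrac12\sum_{(0,n,i)\text{ quiet}}H_n(h_{0,n,i})+\Omega(h).
\end{equation}

\smallskip
\noindent\emph{The bijection.} We define a permutation $\pi$ of the indices that preserves the middle entry. For each $n$:
\begin{itemize}
\item map the quiet indices $(0,n,i)$ bijectively onto $\{(m,n,i'):m\le a,\ i'\ge1\}$;
\item list the remaining indices $(0,n,i)$, together with all the indices $(1,n,i)$, in order of non-increasing weight, and send the $l$-th of them to $(a+1,n,l)$;
\item send $(m,n,i)$ to $(m+a,n,i)$ for $m\ge2$.
\end{itemize}
In the second rule, the $l$-th weight is at least $\omega_{1,n,l}\ge\omega_{a+1,n,l}$. So $\pi$ does not increase the weight of any index that is not quiet.

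Let $V$ permute the coordinates according to $\pi$. It shifts the blocks with $m\ge2$, and it rearranges the first two blocks into the first $a+2$ blocks while preserving their total $\sigma$-value. So $V$ is an invertible operator on $X$. By \eqref{lower}, $\Psi(Vh)\le2D_x(h)$. Together with \eqref{upper}, this gives condition (2) of Proposition~\ref{crit}.

Finitely supported vectors are dense, so we can choose one, $e$, with $x^*(e)\ne0$ and $y^*(Ve)\ne0$. Then $\Psi(tVe)\lesssim t^2$, and \eqref{upper} gives condition (3). A continuous convex function is locally Lipschitz, so Proposition~\ref{crit} applies for all large $K$.
\end{proof}

\begin{remark}
Since this space contains $c_0$, every Banach space is crudely finitely representable in it. Thus semitransitivity of a separable space implies neither non-trivial type nor finite cotype.
\end{remark}

\section{Uniform micro-semitransitivity}\label{s:micro}

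The operators constructed above rearrange the space, and they may be far from the identity even when $x$ and $y$ are close. We now show that this is unavoidable. Only one instance of the definition of uniform micro-semitransitivity is needed:
\begin{quote}
(M) There are $\kappa\in(0,1)$ and $\delta\in(0,1]$ such that, whenever $x,y\in S_X$ and $\|x-y\|\le\delta$, some contraction $T$ satisfies $Tx=y$ and $\|I-T\|\le\kappa$.
\end{quote}

\begin{lemma}\label{twosmooth}
If $X$ satisfies \emph{(M)}, then its modulus of smoothness is of power type $2$.
\end{lemma}

\begin{proof}
Put $c=(1-\kappa)/2$ and $\Lambda=48/(\delta c^2)$. Let $x\in S_X$, $\eta>0$ and $f_1,f_2\in B_{X^*}$ with $f_1(x),f_2(x)\ge1-\eta$. We claim that $r=\|f_1-f_2\|$ satisfies $r^2\le\Lambda\eta$.

Assume $r>0$, and choose $e\in S_X$ with $(f_1-f_2)(e)\ge(\kappa+c)r$. The function $g(u)=\|x+ue\|$ is convex and $1$-Lipschitz. Let $0\le u\le\delta/2$. Then $g(u)\le3/2$, and $y=(x+ue)/g(u)$ lies within $\delta$ of $x$. Take a contraction $T$ with $Ty=x$ and $\|I-T\|\le\kappa$. Then $(f_1-f_2)(Te)\ge cr$. So for $s>0$,
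\begin{align*}
g(u+s)+g(u-s)&\ge f_1\big(g(u)x+sTe\big)+f_2\big(g(u)x-sTe\big)\\
&\ge2g(u)-3\eta+scr .
\end{align*}
With $s=6\eta/(cr)$, this says that
\[
\frac{g(u+s)-g(u)}s-\frac{g(u)-g(u-s)}s\ge\frac{cr}2 .
\]
Sum over the multiples $u$ of $s$ in $[0,\delta/2]$, of which there are at least $\delta/(2s)$. The left hand side telescopes and its sum is at most $2$. Hence $\delta cr/(4s)\le2$, which is the claim. Letting $\eta\to0$ shows that the claim also holds for $\eta=0$.

Now let $h\in X$, and let $f_1,f_2\in S_{X^*}$ norm $x+h$ and $x-h$ respectively. The claim applies with $\eta=2-(f_1+f_2)(x)$, and gives
\[
\|x+h\|+\|x-h\|-2=-\eta+(f_1-f_2)(h)\le-\eta+\sqrt{\Lambda\eta}\,\|h\|\le\Lambda\|h\|^2/4 .\qedhere
\]
\end{proof}

\begin{theorem}\label{micro}
Every Banach space satisfying \emph{(M)} is isomorphic to a Hilbert space. In particular, this holds for every uniformly micro-semitransitive space, separable or not.
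\end{theorem}

\begin{proof}
We may assume $\dim X\ge2$. By Lemma~\ref{twosmooth}, $X$ is uniformly smooth, and hence reflexive. The unit circle of a normed plane has length at most $8$. So any two unit vectors are joined in $S_X$ by a chain of at most $\lceil8/\delta\rceil$ steps of length at most $\delta$. Each operator supplied by (M) has an inverse of norm at most $1/(1-\kappa)$. Thus $X$ is boundedly semitransitive, and it is uniformly convex by Proposition~\ref{uc}.

For $f\in S_{X^*}$, let $x_f$ be the unit vector with $f(x_f)=1$. By uniform convexity, there is $\delta'\in(0,1]$ such that $\|f-g\|\le\delta'$ implies $\|x_f-x_g\|\le\delta$. For such $f,g\in S_{X^*}$, take $T$ as in (M) with $Tx_g=x_f$. Then $\|T^*f\|\le1$ and $(T^*f)(x_g)=1$, so $T^*f=g$ by smoothness. Hence $X^*$ satisfies (M).

By Lemma~\ref{twosmooth}, both $X$ and $X^*$ have moduli of smoothness of power type $2$. Both therefore have type $2$, and so $X$ has type $2$ and cotype $2$; see \cite[Section 1.e]{LT}. By Kwapie\'n's theorem \cite{Kw}, such a space is isomorphic to a Hilbert space.
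\end{proof}

We close with three questions. The bound on $\|T^{-1}\|$ obtained in Theorem~\ref{nonrefl} depends on the points, which suggests the first.

\begin{question}
Is every separable, boundedly semitransitive Banach space reflexive?
\end{question}

Theorem~\ref{main} uses finite-dimensional blocks in an essential way, through parts (3) and (4) of Lemma~\ref{shape}.

\begin{question}
Does every separable superreflexive space embed isomorphically in a separable semitransitive space?
\end{question}

Finally, each of our examples contains a copy of $\ell_2$.

\begin{question}
Must every infinite-dimensional separable semitransitive space contain $\ell_2$? In particular, does $\ell_p$ have an equivalent semitransitive norm for some $p\ne2$?
\end{question}

\end{document}
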